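\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lt}{\lambda^{(2)}}
\newcommand{\gs}{\omega_m^{(\Lambda)}}

\begin{document}

\title[A short proof of NG modes in lattice NJL models]{A short proof of
flavor symmetry breaking and of the counting of Nambu--Goldstone modes
in a lattice Nambu--Jona-Lasinio model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

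\noindent
{\bf Abstract:}
We give a short proof of the theorems of Goto and Koma on the
Nambu--Jona-Lasinio model of staggered fermions with $\mathrm{SU}(N)$ flavor
symmetry:
(i) At strong coupling there is long-range order, at low temperatures and in the
ground state, for $N=2$ in dimensions $\nu\ge3$ and for $N=3$ in dimensions
$\nu\ge5$.
(ii) Long-range order in the ground state forces gapless excitations above the
symmetry-breaking infinite-volume ground state.
(iii) The broken generators create linearly independent Nambu--Goldstone modes,
two for $N=2$ and six for $N=3$.
One anti-linear reflection does most of the work. It gives Gaussian domination in
all flavor directions at once, and it makes the Gram matrix of the modes real, so
that (iii) follows from the estimate which proves (ii). The argument is the same
for every $N$.
\bigskip

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
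\section{Introduction}

This paper is about the breakdown of flavor symmetry in a lattice version of the
Nambu--Jona-Lasinio (NJL) model~\cite{NJL}, with staggered fermions in the
Hamiltonian formalism~\cite{Susskind}. After treating a model with a discrete
symmetry in~\cite{GK1}, Goto and Koma~\cite{GK2} obtained three results for the
models with $\mathrm{SU}(2)$ and $\mathrm{SU}(3)$ symmetry. First, there is
long-range order at strong coupling. Second, there are gapless excitations above
the symmetry-breaking ground state. Third, the number of linearly independent
Nambu--Goldstone modes equals the number of broken generators. Our purpose is to
prove all three, under the same hypotheses, by a much shorter argument. No result
of~\cite{GK1,GK2} is used.

The long-range order rests, as in~\cite{GK2}, on the infrared bounds of
Fr\"ohlich, Simon and Spencer~\cite{FSS} and Dyson, Lieb and Simon~\cite{DLS},
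and on the sum rule of Kennedy, Lieb and Shastry~\cite{KLS1}; see~\cite{BU} for a
review. In~\cite{GK2}, and again in~\cite{GK3}, reflection positivity is reached
through a chain of unitary transformations and Majorana operators~\cite{JP}. Real
and imaginary generators are handled separately, and~\cite{GK2} needs three
versions of Gaussian domination. We instead build the particle-hole
transformation into the reflection and write the Fock space as a tensor product.
This device is taken from the work of Lieb~\cite{Lieb} and of Macris and
Nachtergaele~\cite{MN} on the flux phase. Here it has the effect that every
generator is reflected in the same way, so that one inequality covers all flavor
directions. No structure constants are needed.

The construction of gapless excitations in~\cite{GK2} follows
Momoi~\cite{Momoi} and Koma~\cite{Koma3,Koma2}. From these works we take the test
operators, the smooth energy cutoff, and the idea of controlling the lowest
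energies by the infrared bound. We do not need their trial states with fractional
powers of the Hamiltonian, or the interpolation inequality and the smoothing which
go with them. We split a single correlation function into three energy ranges and
show that the outer two contribute little. A splitting of this kind occurs
in~\cite[Sec.~10]{GK2} as an auxiliary step for ladder operators. We use it as the
whole proof.

The largest saving is in the counting. In~\cite{GK2} the six modes are
constructed in three groups and then compared in pairs, and some of the pairs
require a second round of spectral estimates. Our estimate applies to every real
combination of broken generators, so the modes are independent over $\mathbb R$.
The reflection shows that their inner products are real, so they are independent
over $\mathbb C$. That the passage from real to complex coefficients is the heart
of the counting problem is known from the physical argument of Sch\"afer et
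al.~\cite{SSSTV}; see~\cite{WM,Hidaka} for the general counting rule.

Apart from textbook facts, the only input which we quote without proof is the
value of two definite integrals, the same two as in~\cite{GK2}. The dimensions
$\nu=3,4$ for $\mathrm{SU}(3)$ are not covered in~\cite{GK2}, and are not covered
here.

The model is defined in Sec.~\ref{sec:model}, and its symmetries are described in
Sec.~\ref{sec:sym}. The theorems are stated in Sec.~\ref{sec:results}. We prove
Gaussian domination in Sec.~\ref{sec:RP} and long-range order in
Sec.~\ref{sec:LRO}. The modes are constructed in Sec.~\ref{sec:NG} and counted in
Sec.~\ref{sec:count}. Two appendices recall standard facts about the integrals
and about the infinite-volume dynamics.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hamiltonian of the lattice SU($N$) Nambu--Jona-Lasinio model}
\label{sec:model}

Let $\Lambda:=\{-L+1,\dots,L\}^\nu$ with $L\ge2$, regarded as a torus. Sums over
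$\{x,y\}$ run over its $\nu|\Lambda|$ unoriented nearest-neighbor bonds. We write
$\varepsilon(x):=(-1)^{x^{(1)}+\cdots+x^{(\nu)}}$. Each site carries a column
$\Psi(x)$ of $N\ge2$ fermion operators $\psi_1(x),\dots,\psi_N(x)$ which obey the
canonical anti-commutation relations (CAR).

Let $\fg$ be the real space of traceless hermitian $N\times N$ matrices, with
inner product $X\cdot Y:=\frac12\tr XY$, norm $|X|$ and dimension $D:=N^2-1$. Fix
an orthonormal basis $\lambda^{(1)},\dots,\lambda^{(D)}$ in which the only
non-zero entries of $\lt$ are $\lt_{12}=-i$ and $\lt_{21}=i$. For $N=2$ and $3$
we take the Pauli and Gell-Mann matrices. The completeness of the basis reads
\begin{equation}
\label{complete}
\sum_a\lambda^{(a)}_{ij}\lambda^{(a)}_{kl}
=2\delta_{il}\delta_{jk}-\frac2N\delta_{ij}\delta_{kl},
\end{equation}
and it implies
\begin{equation}
\label{Casimir}
\sum_a[\lambda^{(a)},[\lambda^{(a)},X]]=4NX\qquad(X\in\fg).
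\end{equation}
For a matrix $X$ and a real function $u$ on $\Lambda$, we set
\[
S(x;X):=\Psi^\dagger(x)X\Psi(x),\qquad S[u;X]:=\sum_xu(x)S(x;X).
\]
By the CAR, $[S(x;X),S(y;Y)]=\delta_{x,y}S(x;[X,Y])$. We write $\bS(x)$ for the
vector with the components $S^{(a)}(x):=S(x;\lambda^{(a)})$, and
\[
J(x,y):=i[\Psi^\dagger(x)\Psi(y)-\Psi^\dagger(y)\Psi(x)]=-J(y,x).
\]
Note that $\|J(x,y)\|\le N$. The staggered signs are
\[
s_\mu(x):=(-1)^{x^{(1)}+\cdots+x^{(\mu-1)}}\times
\begin{cases}1&\text{if }x^{(\mu)}\ne L;\\-1&\text{if }x^{(\mu)}=L.\end{cases}
\]
With $\kappa,m\in\mathbb R$ and $g>0$, the Hamiltonian of~\cite{GK2} is
\begin{equation}
\label{Ham}
H(m):=H_K+g\sum_{\{x,y\}}\bS(x)\cdot\bS(y)+mO,
\end{equation}
where the hopping term and the order parameter are
\[
H_K:=\kappa\sum_x\sum_{\mu=1}^\nu s_\mu(x)J(x,x+e_\mu),\qquad
O:=S[\varepsilon;\lt].
\]
Thus $H(0)=\sum_{\{x,y\}}h_{xy}$ with $h_{xy}=\pm\kappa J(x,y)+g\,\bS(x)\cdot\bS(y)$.

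We denote the Gibbs state of $H(m)$ by $\langle\cdots\rangle_{\beta,m}$. Its limit
$\beta\to\infty$ at fixed $\Lambda$, the uniform mixture of the ground states, is
denoted by $\langle\cdots\rangle_{\infty,m}$ or $\gs$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symmetries}
\label{sec:sym}

The fermion operators on $\Lambda$ generate a full matrix algebra. A substitution
which respects the CAR extends to a linear $*$-automorphism of this algebra, which
preserves the trace, and also to an anti-linear one, which turns the trace into
its complex conjugate. If the automorphism fixes $H(m)$, the same holds with
$\langle\cdots\rangle_{\beta,m}$ in place of the trace.

The flavor rotation $\Psi(x)\to U\Psi(x)$, with $U$ unitary, maps $S(x;X)$ to
$S(x;U^\dagger XU)$ and fixes every $h_{xy}$. In infinitesimal form,
\begin{equation}
\label{bondinv}
[h_{xy},S(x;X)+S(y;X)]=0\qquad(X\in\fg).
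\end{equation}

\begin{lemma}
\label{lem:lattice}
Let $T$ be a translation of the torus or a permutation of the coordinates. There
is a linear automorphism which fixes $H(0)$ and maps $S(x;X)$ to $S(Tx;X)$ for all
$x$ and $X$. It maps $O$ to $-O$ if $T$ exchanges the even and odd sites, and to
$O$ otherwise.
\end{lemma}

\begin{proof}
Regard $s_\mu(x)$ as a sign $s(x,y)$ on the bond $\{x,y\}=\{x,x+e_\mu\}$. The
product of these signs is $-1$ around every plaquette and around every straight
loop which winds once around the torus. The same is then true of $s(Tx,Ty)$.
These loops generate all cycles, so $s(Tx,Ty)=s(x,y)\eta(x)\eta(y)$ for some signs
$\eta(x)$. Since $T$ preserves the positive orientation of the bonds, the
substitution $\Psi(x)\to\eta(x)\Psi(Tx)$ has the stated properties.
\end{proof}

Let $rx:=(1-x^{(1)},x^{(2)},\dots,x^{(\nu)})$, and let $\vartheta$ be the
\emph{anti-linear} $*$-automorphism with
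\[
\vartheta(\psi_j(x))=\psi_j^\dagger(rx).
\]

\begin{lemma}
\label{lem:theta}
For every $X\in\fg$ one has $\vartheta(S(x;X))=-S(rx;X)$. Moreover, $\vartheta$
maps the hopping term of each bond to that of the reflected bond. In particular,
$\vartheta$ maps $\varepsilon(x)S(x;X)$ to $\varepsilon(rx)S(rx;X)$, and it fixes
$H(m)$.
\end{lemma}

\begin{proof}
Since $X$ is hermitian and traceless,
\[
\vartheta(S(x;X))=\sum_{i,j}X_{ji}\psi_i(rx)\psi_j^\dagger(rx)=-S(rx;X).
\]
In the same way, $\vartheta(J(x,y))=J(ry,rx)$. For $\mu\ge2$, the term
$s_\mu(x)J(x,x+e_\mu)$ therefore goes to $-s_\mu(x)J(rx,rx+e_\mu)$, and
$-s_\mu(x)=s_\mu(rx)$. For $\mu=1$ it goes to $s_1(x)J(rx-e_1,rx)$, and
$s_1(x)=s_1(rx-e_1)$. Finally, $\varepsilon(rx)=-\varepsilon(x)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
\label{sec:results}

For $0<\beta\le\infty$, the long-range order is measured by
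\[
m_{\rm LRO}(\beta):=\liminf_{L\to\infty}\frac1{|\Lambda|}
\sqrt{\langle O^2\rangle_{\beta,0}}.
\]
With $\gamma(p):=\nu^{-1}\sum_\mu\cos p^{(\mu)}$ and $t_+:=\max(t,0)$, let
\[
K_\nu:=\int_{[-\pi,\pi]^\nu}\frac{dp}{(2\pi)^\nu}\,\gamma(p)_+
\sqrt{\frac{1+\gamma(p)}{1-\gamma(p)}}.
\]

\begin{theorem}
\label{th:LRO}
Suppose that $\nu\ge3$ and
\begin{equation}
\label{cond}
\sqrt2\,NK_\nu<1.
\end{equation}
Then there are $\alpha_0,\beta_0,\sigma_0>0$, depending only on $N$ and $\nu$,
such that $m_{\rm LRO}(\beta)\ge\sigma_0$ whenever $|\kappa|/g\le\alpha_0$ and
$\beta_0/g\le\beta\le\infty$. Condition \eqref{cond} holds for $N=2$ and
$\nu\ge3$, for $N=3$ and $\nu\ge5$, and for any $N$ if $\nu$ is large enough.
\end{theorem}

Next, let
\[
\omega:=\text{weak}^*\text{-}\lim_{m\searrow0}\
\text{weak}^*\text{-}\lim_{\Lambda\nearrow\mathbb Z^\nu}\gs,
\]
along any sequences for which the limits exist. Let $\alpha_t$ be the
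infinite-volume dynamics at $m=0$, let $(\pi_\omega,\Omega_\omega)$ be the
Gelfand--Naimark--Segal representation of $\omega$, and let $H_\omega\ge0$ be the
Hamiltonian in that representation (see Appendix~\ref{app:dyn}). For a real
function $f\in C_c^\infty(\mathbb R)$, written as
$f(E)=\int dt\,\hat f(t)e^{itE}$, and a local observable $A$, we set
$\tau_f(A):=\int dt\,\hat f(t)\alpha_t(A)$. Then
\[
\pi_\omega(\tau_f(A))\Omega_\omega=f(H_\omega)\pi_\omega(A)\Omega_\omega .
\]
If $\operatorname{supp}f\subset(0,E)$ and this vector is not zero, it is
orthogonal to the kernel of $H_\omega$ and its mean energy is less than $E$. As
in~\cite[Sec.~9]{GK2}, we speak of a gapless excitation if such vectors exist for
arbitrarily small $E$.

We use the same local observables as~\cite{GK2}, namely
\[
A_R(X):=\frac1{|\Omega_R|}\sum_{x\in\Omega_R}\varepsilon(x)S(x;X),\qquad
\Omega_R:=\{-R+1,\dots,R\}^\nu.
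\]
Let $\fc:=\{X\in\fg:[\lt,X]=0\}$, and let $\fm$ be its orthogonal complement in
$\fg$. The eigenvalues $1,-1,0$ of $\lt$ have multiplicities $1,1,N-2$. Hence
$\dim\fc=1+(N-2)^2$ and $\dim\fm=4N-6$. The space $\fm$ is spanned by the
$\lambda^{(a)}$ with $a=1,3$ if $N=2$, and with $a=1,3,4,5,6,7$ if $N=3$.

\begin{theorem}
\label{th:NG}
Suppose that $m_{\rm LRO}(\infty)>0$, as is the case in Theorem~\ref{th:LRO}.
Then there are constants $c,C>0$ and, for each integer $R\ge1$, a real function
$f_R\in C_c^\infty((0,C/R))$ such that the vectors
\[
\Phi_R(X):=\pi_\omega(\tau_{f_R}(A_R(X)))\Omega_\omega
\]
satisfy
\begin{equation}
\label{lower}
\|\Phi_R(X)\|\ge cR^{-\nu}|X|\qquad\text{for all }X\in\fm.
\end{equation}
In particular, there is a gapless excitation above $\omega$.
\end{theorem}

A generator $X\in\fg$ is called unbroken if $\omega([Q(X),A])=0$ for all local
$A$, where $Q(X):=\sum_xS(x;X)$. The commutator does not depend on $\Lambda$ once
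$\Lambda$ is large. The number $N_{\rm BS}$ of broken generators is the
codimension of the space of unbroken ones. The number $N_{\rm NG}$ of
Nambu--Goldstone modes is the dimension of the complex span of the vectors
$\Phi_R(X)$, $X\in\fm$.

\begin{theorem}
\label{th:count}
Suppose that $m_{\rm LRO}(\infty)>0$. Then the space of unbroken generators is
$\fc$. For every $R$, the map $\Phi_R$ sends a basis of $\fm$ to vectors which
are linearly independent over $\mathbb C$. Therefore
\[
N_{\rm NG}=N_{\rm BS}=4N-6,
\]
which is $2$ for $\mathrm{SU}(2)$ and $6$ for $\mathrm{SU}(3)$.
\end{theorem}

\begin{remark}
Theorem~\ref{th:LRO} contains Theorems~4.1 and~4.2 and Remark~4.3 of~\cite{GK2}.
Theorems~\ref{th:NG} and~\ref{th:count} contain Theorems~4.5 and~4.6 there. The
number $N_{\rm NG}$ has the same meaning as in that paper: it counts the modes
created along the broken directions. Neither paper claims that $\omega$ is pure,
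or that $H_\omega$ has no other low-energy states.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reflection positivity and Gaussian domination}
\label{sec:RP}

We begin with a standard form of the trace inequality of~\cite{DLS,FILS}. For two
families $\mathcal D=(A,C_1,\dots,C_k)$ and $\mathcal D'=(A',C_1',\dots,C_k')$ of
square matrices of one size, let
\[
F(\mathcal D,\mathcal D'):=\Tr\exp\Bigl[A\otimes1+1\otimes\overline{A'}
+\sum_{\alpha=1}^kC_\alpha\otimes\overline{C'_\alpha}\Bigr],
\]
where the bar denotes complex conjugation of the entries.

\begin{lemma}
\label{lem:DLS}
$|F(\mathcal D,\mathcal D')|^2\le F(\mathcal D,\mathcal D)F(\mathcal D',\mathcal D')$.
\end{lemma}

\begin{proof}
Put $M_0:=1+A/n$ and $M_\alpha:=C_\alpha/\sqrt n$ for $\alpha\ge1$, and define
$M'_\alpha$ likewise. By the Lie product formula, $F(\mathcal D,\mathcal D')$ is
the limit as $n\to\infty$ of
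\[
\Tr\Bigl(\sum_{\alpha=0}^kM_\alpha\otimes\overline{M'_\alpha}\Bigr)^n
=\sum_{\alpha_1,\dots,\alpha_n}\Tr(M_{\alpha_1}\cdots M_{\alpha_n})\,
\overline{\Tr(M'_{\alpha_1}\cdots M'_{\alpha_n})}.
\]
Apply the Cauchy--Schwarz inequality to the last sum.
\end{proof}

Fix any unit vector $X\in\fg$, and identify it with its vector of components. For
a real function $b$ on the bonds, let $\partial b(x)$ be the sum of $b$ over the
$2\nu$ bonds at $x$, and let $\|b\|^2:=\sum_{\{x,y\}}b(x,y)^2$. We define
\begin{align}
H(m,b)&:=H(m)+gS[\partial b;X]+\frac g2\|b\|^2\label{Hb1}\\
&=H_K+mO+\frac g2\sum_{\{x,y\}}|\bS(x)+\bS(y)+b(x,y)X|^2-g\nu\sum_x|\bS(x)|^2,
\label{Hb2}
\end{align}
where $|\cdots|^2$ is the sum of the squares of the $D$ components. We write
$Z(b):=\Tr e^{-\beta H(m,b)}$.

\begin{proposition}[Gaussian domination]
\label{prop:GD}
For all $m\in\mathbb R$ and all $b$, one has $Z(b)\le Z(0)$.
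\end{proposition}

\begin{proof}
The substitution $\Psi(x)\to\varepsilon(x)\Psi(x)$ reverses the sign of $\kappa$
and fixes every $\bS(x)$, so we may assume $\kappa\ge0$. Let
$\Lambda_-:=\{x\in\Lambda:x^{(1)}\le0\}$. The bonds which join $\Lambda_-$ to its
complement will be called crossing bonds. They are the bonds $\{x,rx\}$ with
$x^{(1)}=0$ or $x^{(1)}=-L+1$. In both cases the hopping term is $\kappa J(x,rx)$,
because in the second case both the orientation and the sign $s_1$ are reversed.

Let $c_j(x)$, $x\in\Lambda_-$, be the annihilation operators on the Fock space of
$\Lambda_-$, and let $P$ be the fermion parity on that space. They are real
matrices in the occupation number basis. The operators
\[
\psi_j(x)=i\,c_j(x)P\otimes1,\qquad\psi_j(rx)=P\otimes c_j^\dagger(x)
\qquad(x\in\Lambda_-)
\]
satisfy the CAR on a space of dimension $2^{N|\Lambda|}$, so we may compute
$Z(b)$ in this representation. Since $P^2=1$ and $P$ anti-commutes with $c_j(x)$,
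an even polynomial $A$ in the fermion operators on $\Lambda_-$ is represented by
$A\otimes1$, and $\vartheta(A)$ by $1\otimes\overline A$. Here the matrix $A$ is
the same polynomial in the $c$'s. On a crossing bond,
\[
J(x,rx)=-\sum_j\bigl[c_j(x)\otimes c_j(x)+c_j^\dagger(x)\otimes c_j^\dagger(x)\bigr].
\]
By Lemma~\ref{lem:theta}, the square in \eqref{Hb2} for this bond is
\begin{equation}
\label{cross}
\bigl|\mathbf V(x)\otimes1-1\otimes\overline{\bS(x)}\bigr|^2,\qquad
\mathbf V(x):=\bS(x)+b(x,rx)X.
\end{equation}

Let $G(b)$ be the sum of the terms of \eqref{Hb2} which are supported in
$\Lambda_-$, and put $\tilde b(x,y):=-b(rx,ry)$. By Lemma~\ref{lem:theta}, the
terms supported in the other half add up to $\vartheta(G(\tilde b))$. Expanding
\eqref{cross}, we obtain $Z(b)=F(\mathcal D,\mathcal D')$, where $\mathcal D$
consists of
\[
A=-\beta G(b)-\frac{\beta g}2\sum_x|\mathbf V(x)|^2\quad\text{and}\quad
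\sqrt{\beta\kappa}\,c_j(x),\ \ \sqrt{\beta\kappa}\,c_j^\dagger(x),\ \
\sqrt{\beta g}\,V^{(a)}(x),
\]
and $x$ runs over the end points in $\Lambda_-$ of the crossing bonds. The family
$\mathcal D'$ is obtained by replacing $G(b)$ with $G(\tilde b)$ and $\mathbf V$
with $\bS$.

When $\mathcal D$ is paired with itself, \eqref{cross} becomes
$|\mathbf V(x)\otimes1-1\otimes\overline{\mathbf V(x)}|^2$, in which $b(x,rx)$
cancels. Hence $F(\mathcal D,\mathcal D)=Z(b')$, where $b'$ equals $b$ in
$\Lambda_-$, equals $\tilde b$ in the other half, and vanishes on the crossing
bonds. Similarly $F(\mathcal D',\mathcal D')=Z(b'')$, with $b$ and $\tilde b$
interchanged. Let $n(b)$ be the number of bonds on which $b\ne0$. If $b\ne0$ on
some crossing bond, Lemma~\ref{lem:DLS} gives
\begin{equation}
\label{RPineq}
Z(b)^2\le Z(b')Z(b''),\qquad n(b')+n(b'')<2n(b).
\end{equation}
This holds for both signs of $m$, and by Lemma~\ref{lem:lattice} any bond can be
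moved to a crossing bond. So functions $b',b''$ with \eqref{RPineq} exist for
every $b\ne0$.

We conclude as in~\cite{DLS}. By \eqref{Hb1}, $Z(b)\to0$ as $\|b\|\to\infty$, so
$Z$ has a maximum. Take a maximizer $b$ with the least $n(b)$. If $b\ne0$, then by
\eqref{RPineq} both $b'$ and $b''$ are maximizers, and one of them has a smaller
$n$. Thus $b=0$.
\end{proof}

The Duhamel two-point function of a hermitian operator $B$ is
\[
(B,B):=\frac1{Z(0)}\int_0^1ds\,\Tr\bigl[e^{-s\beta H(m)}Be^{-(1-s)\beta H(m)}B\bigr].
\]
For $B=S[\partial b;X]$, the Duhamel expansion of \eqref{Hb1} reads
\[
\frac{Z(tb)}{Z(0)}=e^{-\beta gt^2\|b\|^2/2}
\Bigl[1-\beta gt\langle B\rangle_{\beta,m}+\frac{(\beta gt)^2}2(B,B)+O(t^3)\Bigr].
\]
This is at most $1$ for all real $t$. The first order must vanish, and the second
order gives the infrared bound
\begin{equation}
\label{IR}
(B,B)\le\frac{\|b\|^2}{\beta g}\qquad\text{for }B=S[\partial b;X].
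\end{equation}
It holds for every $m$ and every unit vector $X\in\fg$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Long-range order at non-zero and zero temperature}
\label{sec:LRO}

In this section, $C$ stands for constants which depend only on $N$ and $\nu$.

\subsection{Double commutators}

Let $B=S[u;X]$ with $u$ real and $|X|=1$. For a bond $\{x,y\}$, the operator
$B-(u(x)-u(y))S(x;X)$ commutes with $S(x;X)$ and, by \eqref{bondinv}, with
$h_{xy}$. Therefore
\begin{equation}
\label{DC}
[B,[H(0),B]]=\sum_{\{x,y\}}(u(x)-u(y))^2\,[S(x;X),[h_{xy},S(x;X)]].
\end{equation}
Adding the on-site term $mO$, we get the bound which will be used in
Sec.~\ref{sec:NG}:
\begin{equation}
\label{DCnorm}
\|[B,[H(m),B]]\|\le C(|\kappa|+g)\sum_{\{x,y\}}(u(x)-u(y))^2+C|m|\sum_xu(x)^2.
\end{equation}

In the rest of this section, $\langle\cdots\rangle:=\langle\cdots\rangle_{\beta,0}$
with $\beta<\infty$. This state is invariant under flavor rotations, which act
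irreducibly on $\fg$. So an expectation value which is quadratic in $X$ is the
same for all unit vectors $X$. By Lemma~\ref{lem:lattice},
\[
\cE:=-\langle S(x;X)S(y;X)\rangle=-D^{-1}\langle\bS(x)\cdot\bS(y)\rangle
\]
is also the same for all bonds $\{x,y\}$. Averaging \eqref{DC} over
$X=\lambda^{(a)}$ and using \eqref{Casimir}, we find
\begin{equation}
\label{DCmean}
\langle[B,[H(0),B]]\rangle\le(4Ng\cE+C|\kappa|)\sum_{\{x,y\}}(u(x)-u(y))^2.
\end{equation}

\subsection{Lower bound on the bond energy}

As in~\cite{GK2}, we compare with a N\'eel state. Let $k:=\lfloor N/2\rfloor$.
Fill the first $k$ flavors on the even sites and the other $N-k$ flavors on the
odd sites. In this state $H_K$ has mean zero. By \eqref{complete}, the mean of
$\bS(x)\cdot\bS(y)$ on each bond is $-2k(N-k)/N\le-D/(2N)$. Since the entropy of
the Gibbs state is at most $N|\Lambda|\ln2$, the variational principle for the
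free energy gives
\[
-\nu|\Lambda|(N|\kappa|+gD\cE)\le\langle H(0)\rangle
\le-g\nu|\Lambda|\frac D{2N}+\frac{N|\Lambda|\ln2}\beta .
\]
As $N\le D$, it follows that
\begin{equation}
\label{energy}
\cE\ge\frac1{2N}-\frac{|\kappa|}g-\frac1{\beta g}.
\end{equation}
By \eqref{cond}, we can fix a number $t_0$ with $NK_\nu^2<t_0<1/(2N)$. From now on
$|\kappa|/g$ and $1/(\beta g)$ are so small that $\cE\ge t_0$.

\subsection{Proof of Theorem~\ref{th:LRO}}

We use the Falk--Bruch inequality~\cite{FB,DLS} in the form
\begin{equation}
\label{FB}
\langle B^2\rangle\le(B,B)+\frac12\sqrt{\beta\,(B,B)\,\langle[B,[H(0),B]]\rangle}.
\end{equation}
To see it, take an eigenbasis of $H(0)$ with energies $E_j$ and Gibbs weights
$p_j$. Put $t_{jk}:=\beta(E_j-E_k)$ and
$w_{jk}:=|B_{jk}|^2\int_0^1ds\,p_j^sp_k^{1-s}$. Then
\[
(B,B)=\sum w_{jk},\qquad\beta\langle[B,[H(0),B]]\rangle=\sum w_{jk}t_{jk}^2,\qquad
\langle B^2\rangle=\sum w_{jk}\frac{t_{jk}}2\coth\frac{t_{jk}}2 .
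\]
Now use $s\coth s\le1+|s|$ and the Cauchy--Schwarz inequality.

Let $\Gamma$ be the matrix on $\Lambda$ with $\Gamma(x,y)=-1/(2\nu)$ for nearest
neighbors and $\Gamma(x,y)=0$ otherwise. Its eigenvalues are the numbers
$\gamma(p)$, with $p$ in the dual lattice. The eigenvalue $1$ is simple, with
eigenvector $\varepsilon/\sqrt{|\Lambda|}$. Choose a real orthonormal eigenbasis
$\{u_p\}$, and put $B_p:=S[u_p;\lt]$. From
$\sum_p\gamma(p)u_p(x)u_p(y)=\Gamma(x,y)$ we get the sum rule of~\cite{KLS1},
\begin{equation}
\label{sumrule}
|\Lambda|\,\cE=\sum_p\gamma(p)\langle B_p^2\rangle
=\frac{\langle O^2\rangle}{|\Lambda|}+\sum_{p\ne0}\gamma(p)\langle B_p^2\rangle.
\end{equation}

Let $p\ne0$, $u=u_p$ and $\gamma=\gamma(p)$. Then
$\sum_{\{x,y\}}(u(x)\pm u(y))^2=2\nu(1\mp\gamma)$. The function
\[
b(x,y):=\frac{u(x)+u(y)}{2\nu(1-\gamma)}\quad\text{satisfies}\quad
\partial b=u,\quad\|b\|^2=\frac1{2\nu(1-\gamma)}.
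\]
Substituting \eqref{IR} and \eqref{DCmean} into \eqref{FB}, we obtain
\[
\langle B_p^2\rangle\le\frac1{2\nu\beta g(1-\gamma)}
+\sqrt{\frac{1+\gamma}{1-\gamma}}\Bigl(\sqrt{N\cE}+C\sqrt{|\kappa|/g}\Bigr).
\]
We insert this into \eqref{sumrule}, after dropping the terms with
$\gamma(p)\le0$. The result is
\begin{equation}
\label{LROfinite}
\frac{\langle O^2\rangle}{|\Lambda|^2}\ge
\sqrt\cE\bigl(\sqrt\cE-\sqrt N K^{(\Lambda)}\bigr)
-CK^{(\Lambda)}\sqrt{\frac{|\kappa|}g}-\frac{G^{(\Lambda)}}{2\nu\beta g},
\end{equation}
where
\[
K^{(\Lambda)}:=\frac1{|\Lambda|}\sum_{p\ne0}\gamma(p)_+
\sqrt{\frac{1+\gamma(p)}{1-\gamma(p)}},\qquad
G^{(\Lambda)}:=\frac1{|\Lambda|}\sum_{p\ne0}\frac1{1-\gamma(p)}.
\]
Inequality \eqref{LROfinite} and the bound $\cE\ge t_0$ persist in the limit
$\beta\to\infty$ at fixed $\Lambda$. Since $1-\gamma(p)\ge{\rm Const.}\,|p|^2$ on
$[-\pi,\pi]^\nu$ and $\nu\ge3$, the Riemann sum $K^{(\Lambda)}$ converges to
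$K_\nu$, and $G^{(\Lambda)}$ stays bounded. Consequently, for finite or infinite
$\beta$,
\[
m_{\rm LRO}(\beta)^2\ge\sqrt{t_0}\bigl(\sqrt{t_0}-\sqrt NK_\nu\bigr)
-C\sqrt{\frac{|\kappa|}g}-\frac C{\beta g}.
\]
The first term is a positive constant, which proves the first assertion. The
range of validity of \eqref{cond} is checked in Appendix~\ref{app:K}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nambu--Goldstone modes}
\label{sec:NG}

Let $\sigma:=m_{\rm LRO}(\infty)>0$. Constants may now depend on
$N,\nu,\kappa,g$ and $\sigma$, but not on $\Lambda,m,R$ or on unit vectors in
$\fg$. We write $\cH$ for $H(m)$ minus its lowest eigenvalue. For hermitian $B$,
\begin{equation}
\label{fsum}
\gs(B\cH B)=\tfrac12\gs([B,[H(m),B]]).
\end{equation}

\subsection{Spontaneous magnetization}

The lower bound in the next lemma is the variational argument of Kaplan, Horsch
and von der Linden~\cite{KHL}; see also~\cite{KT}.

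\begin{lemma}
\label{lem:mag}
Let $m>0$ and $M^{(\Lambda)}(m):=-\gs(O)/|\Lambda|$. Then
$\liminf_{L\to\infty}M^{(\Lambda)}(m)\ge\sigma$. For $R\le L$ and $X,Y\in\fg$,
\begin{equation}
\label{mag}
\gs\bigl(A_R(i[X,Y])\bigr)=-M^{(\Lambda)}(m)\;\,i[\lt,X]\cdot Y.
\end{equation}
\end{lemma}

\begin{proof}
Write $\rho$ for the ground state at $m=0$, and put $s:=\sqrt{\rho(O^2)}$, which
is positive for large $L$. By Lemma~\ref{lem:lattice}, $\rho(O)=\rho(O^3)=0$. So
\[
\rho'(\cdots):=\tfrac12\rho\bigl((1-O/s)(\cdots)(1-O/s)\bigr)
\]
is a state with $\rho'(O)=-s$. By \eqref{fsum} and \eqref{DCnorm} at $m=0$, its
energy $\rho'(H(0))$ exceeds the lowest eigenvalue $E_0$ of $H(0)$ by at most
$C|\Lambda|/s^2$. Hence
\[
E_0+m\,\gs(O)\le\gs(H(m))\le\rho'(H(m))\le E_0+\frac{C|\Lambda|}{s^2}-ms.
\]
This gives $M^{(\Lambda)}(m)\ge s/|\Lambda|-C/(ms^2)$, and the first claim follows.

The even translations fix $H(m)$, and $\Omega_R$ has as many even sites as odd
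ones. Therefore
\[
\gs(A_R(X))=|\Lambda|^{-1}\gs(S[\varepsilon;X])=W\cdot X
\]
for some $W\in\fg$ which does not depend on $R$. If $U$ is unitary and
$U^\dagger\lt U=-\lt$, then the translation by $e_1$ followed by the rotation $U$
fixes $H(m)$. This forces $UWU^\dagger=-W$. Taking for $U$ the sign change of the
first flavor, and then of the second, we see that only $W_{12}$ and $W_{21}$ can
be non-zero. The exchange of these two flavors gives $W_{12}=-W_{21}$. Thus $W$
is a multiple of $\lt$, namely $W=-M^{(\Lambda)}(m)\lt$. Finally,
$\lt\cdot i[X,Y]=i[\lt,X]\cdot Y$ by the cyclicity of the trace.
\end{proof}

\subsection{Existence of a gapless excitation}

We now prove Theorem~\ref{th:NG}. Fix $R$, a unit vector $X\in\fm$, and
$0<m\le R^{-2}$. Let $L\ge4R$ be so large that $M^{(\Lambda)}(m)\ge\sigma/2$.
Distinct eigenvalues of $\lt$ differ by at least $1$, so $i[\lt,X]\in\fg$ has
norm at least $1$. Let $Y$ be the unit vector in its direction. We put
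\[
b(x,x+e_1):=\tfrac12\min\{1,(2-|x|_\infty/R)_+\},
\]
and $b:=0$ on the bonds in the other directions. The function $u:=\partial b$
takes values in $[0,1]$, equals $1$ on $\Omega_R$, is supported on at most
$CR^\nu$ sites, and changes by at most $1/R$ along a bond. The test operators are
\[
A:=A_R(X),\qquad B:=S[u;Y].
\]
Clearly $\|A\|\le C$, $\|B\|\le CR^\nu$ and $\|b\|^2\le CR^\nu$.

We need three estimates. First, $i[A,B]=A_R(i[X,Y])$ because $u=1$ on $\Omega_R$.
Since $A$ and $B$ are hermitian, \eqref{mag} gives
\begin{equation}
\label{est1}
|\gs(BA)|\ge\tfrac12|\gs([A,B])|\ge\sigma/4.
\end{equation}
Second, \eqref{fsum} and \eqref{DCnorm} give
\begin{equation}
\label{est2}
\gs(A\cH A)\le CR^{-\nu},\qquad\gs(B\cH B)\le C(R^{\nu-2}+mR^\nu)\le CR^{\nu-2}.
\end{equation}
Third, let $P_\delta$ be the spectral projection of $\cH$ onto $[0,\delta]$, so
that $P_0$ projects onto the ground states. For $\delta>0$, we use
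$e^{-s\beta\cH}\ge P_0$ and $e^{-(1-s)\beta\cH}\ge e^{-(1-s)\beta\delta}P_\delta$
in the Duhamel function. With \eqref{IR}, this yields
\[
\frac{\|b\|^2}g\ge\beta(B,B)\ge\frac{1-e^{-\beta\delta}}\delta\cdot
\frac{\Tr(P_0BP_\delta B)}{\Tr e^{-\beta\cH}}.
\]
Letting $\beta\to\infty$, we obtain
\begin{equation}
\label{est3}
\gs(BP_\delta B)\le C\delta R^\nu.
\end{equation}

For $0<\delta<E$, choose $f\in C_c^\infty((0,2E))$ with $0\le f\le1$ and $f=1$ on
$[\delta,E]$. Then
\[
1=f(\cH)+(1-f(\cH))P_\delta+(1-f(\cH))(1-P_E).
\]
We insert this between $B$ and $A$ in \eqref{est1}, and apply the Cauchy--Schwarz
inequality to each of the three terms. Using $1-P_E\le\cH/E$ in the last one, we
get
\begin{align*}
\frac\sigma4&\le\|B\|\sqrt{\gs(Af(\cH)^2A)}+\|A\|\sqrt{\gs(BP_\delta B)}
+\frac1E\sqrt{\gs(B\cH B)\,\gs(A\cH A)}\\
&\le CR^\nu\sqrt{\gs(Af(\cH)^2A)}+C\sqrt{\delta R^\nu}+\frac C{ER}.
\end{align*}
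Take $\delta=c_0R^{-\nu}$ and $E=C_0/R$, with constants $c_0<1<C_0$ chosen so
that each of the last two terms is at most $\sigma/16$. The corresponding
function $f=f_R$ does not depend on $X$, $m$ or $\Lambda$, and
\[
\gs\bigl(A_R(X)f_R(\cH)^2A_R(X)\bigr)\ge c^2R^{-2\nu}.
\]
By \eqref{limit} in Appendix~\ref{app:dyn}, the left-hand side tends to
$\|\Phi_R(X)\|^2$ as $\Lambda\nearrow\mathbb Z^\nu$ and then $m\searrow0$. This
proves \eqref{lower}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Number of the Nambu--Goldstone modes}
\label{sec:count}

We prove Theorem~\ref{th:count}. If $X\in\fc$, then $Q(X)$ commutes with $H(m)$.
So $\gs([Q(X),A])=0$ for all $A$, and $X$ is unbroken. If $X\notin\fc$, then
$Y:=i[\lt,X]\ne0$, and Lemma~\ref{lem:mag} gives
\[
\omega\bigl(i[Q(X),A_1(Y)]\bigr)=\omega\bigl(A_1(i[X,Y])\bigr)\le-\sigma|Y|^2<0.
\]
Hence the unbroken generators are exactly those in $\fc$, and
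$N_{\rm BS}=\dim\fm$.

The box $\Omega_R$ is invariant under the reflection $r$. By
Lemma~\ref{lem:theta}, $\vartheta$ therefore fixes $A_R(X)$ for every $X\in\fg$,
as well as $H(m)$ and every real function of $H(m)$. Since $\vartheta$ is
anti-linear, the number
\[
\gs\bigl(A_R(X)f_R(\cH)^2A_R(X')\bigr)
\]
equals its own complex conjugate. By \eqref{limit}, the inner product
$(\Phi_R(X),\Phi_R(X'))$ is real. Thus, for $X,X'\in\fm$,
\[
\|\Phi_R(X)+i\Phi_R(X')\|^2=\|\Phi_R(X)\|^2+\|\Phi_R(X')\|^2
\ge c^2R^{-2\nu}(|X|^2+|X'|^2)
\]
by \eqref{lower}. Every non-trivial complex linear combination of the images of a
basis of $\fm$ has the form $\Phi_R(X)+i\Phi_R(X')$ with $(X,X')\ne(0,0)$, so it
does not vanish. Therefore $N_{\rm NG}=\dim\fm=N_{\rm BS}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{The integrals $K_\nu$}
\label{app:K}

The following monotonicity is due to~\cite{KLS2}. Regard $\gamma$ as the average
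of $\nu$ independent copies of $\cos p$, with $p$ uniformly distributed. An
average of $\nu+1$ numbers is the mean of the $\nu+1$ averages obtained by leaving
one number out. By Jensen's inequality, the expectation $\mathbb E[\phi(\gamma)]$
is therefore non-increasing in $\nu$ for every convex $\phi\ge0$. The function
$t_+\sqrt{(1+t)/(1-t)}$ is convex on $[-1,1)$, since it vanishes for $t\le0$ and
is a power series with non-negative coefficients for $t\ge0$. Hence $K_\nu$ is
non-increasing.

We quote the values
\[
K_3=0.3498\ldots,\qquad K_5=0.2068\ldots
\]
from~\cite[Table~1]{Ueltschi} and~\cite[Sec.~1.2]{Lees}, where the integral is
called $I_d$. Since $2\sqrt2\times0.35<1$ and $3\sqrt2\times0.21<1$, condition
\eqref{cond} holds for $N=2$, $\nu\ge3$ and for $N=3$, $\nu\ge5$.

For general $N$, let $G_\nu:=\mathbb E[1/(1-\gamma)]$. By the same monotonicity,
$G_\nu\le G_3<\infty$ for $\nu\ge3$. The Cauchy--Schwarz inequality gives
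$K_\nu^2\le2G_\nu\,\mathbb E[\gamma^2]\le G_3/\nu$. So \eqref{cond} holds whenever
$\nu>2G_3N^2$.

\section{Infinite-volume limit of the dynamics}
\label{app:dyn}

We recall the standard construction~\cite[Sec.~6.2]{BR}. Let
$\alpha_t^{\Lambda,m}(A):=e^{itH(m)}Ae^{-itH(m)}$ with $|m|\le1$. The Hamiltonian
is a sum of uniformly bounded even terms on sites and bonds. If $A$ is supported
on $k\ge1$ sites, its $n$-fold commutator with $H(m)$ therefore has norm at most
\[
C^nk(k+1)\cdots(k+n-1)\|A\|\le2^k(2C)^nn!\,\|A\|.
\]
This commutator is a polynomial in $m$, and it is independent of $\Lambda$ for
large $\Lambda$. By the Taylor series, $\alpha_t^{\Lambda,m}(A)$ converges in norm
as $\Lambda\nearrow\mathbb Z^\nu$ and then $m\searrow0$, provided that
$|t|<1/(2C)$. Because the maps are isometric, the convergence extends to all
quasi-local $A$, and then to all $t$ by the group law. The limit is $\alpha_t(A)$.
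The state $\omega$ is invariant under $\alpha_t$, and $H_\omega$ is defined by
$e^{itH_\omega}\pi_\omega(A)\Omega_\omega=\pi_\omega(\alpha_t(A))\Omega_\omega$.

By dominated convergence,
$\tau_f^{\Lambda,m}(A):=\int dt\,\hat f(t)\alpha_t^{\Lambda,m}(A)$ converges in
norm to $\tau_f(A)$. In finite volume, $\tau_f^{\Lambda,m}(A)P_0=f(\cH)AP_0$.
Combining the norm convergence with the weak$^*$ convergence of the states, we
obtain, for local $A$ and $A'$,
\begin{equation}
\label{limit}
\omega\bigl(\tau_f(A)^\dagger\tau_f(A')\bigr)
=\lim_{m\searrow0}\lim_{\Lambda\nearrow\mathbb Z^\nu}
\gs\bigl(A^\dagger f(\cH)^2A'\bigr).
\end{equation}
Taking $f$ supported in $(-\infty,0)$ shows that $H_\omega\ge0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
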